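\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
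\newcommand{\Fsp}{F^{\mathrm{sp}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ur}{ur}
\DeclareMathOperator{\Sen}{Sen}
\DeclareMathOperator{\Ind}{Ind}

\title{A Torelli theorem for Emerton--Gee stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be any prime. Let $K$ and $L$ be finite extensions of $\Qp$ and let $d \geq 2$. We prove that the Emerton--Gee stacks of rank $d$ for $K$ and $L$ are isomorphic if and only if the fields $K$ and $L$ are isomorphic. The same holds for the stacks of $(\varphi,\Gamma)$-modules over the Robba ring. In particular, unlike their $\ell$-adic counterparts, these stacks are not determined by the absolute Galois group. We also show that an isomorphism $G_K \to G_L$ comes from an isomorphism of fields if and only if it is compatible with the Emerton--Gee stacks of all ranks. The proof compares crystabelline families of regular weight in order to characterise the locus of irregular weights intrinsically, and then recovers the field from this locus.
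\end{abstract}

\tableofcontents

\section{Introduction}

The Neukirch--Uchida theorem says that a number field is determined by its absolute Galois group. The corresponding statement for a finite extension $K/\Qp$ is false, as was shown by Yamagata \cite{Yam} and by Jarden and Ritter \cite{JR}. For example, if $p$ is odd then the non-isomorphic fields
\begin{equation}
\label{eq:example}
\Qp(\zeta_p,p^{1/p}) \quad \text{and} \quad \Qp(\zeta_p,(1+p)^{1/p})
\end{equation}
have isomorphic absolute Galois groups. One can therefore ask, of any object attached to $K$, whether it depends only on the profinite group $G_K$ or whether it remembers the field. Mochizuki \cite{Moc} proved that the ramification filtration remembers the field, and Hoshi \cite{Hos} proved the same for the class of Hodge--Tate representations.

In this paper we answer this question for the moduli stacks on the Galois side of the $p$-adic Langlands programme. Emerton and Gee \cite{EG} constructed a formal algebraic stack $\cX_{K,d}$ of \'etale $(\varphi,\Gamma)$-modules of rank $d$. Its points with values in finite rings are the $d$-dimensional representations of $G_K$, and its versal rings are the framed Galois deformation rings. So its points and its local structure depend only on $G_K$. Its construction, however, uses the field. There is also an analytic version $\fX_{K,d}$, due to Emerton, Gee and Hellmann \cite{EGH}, which classifies $(\varphi,\Gamma)$-modules over the Robba ring.

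For $\ell \neq p$, Joshi \cite{Jos26} shows that the stacks of $\ell$-adic Langlands parameters depend only on $G_K$, and he conjectures the same for the automorphic categories of Fargues and Scholze. The $p$-adic setting is left open there, with a reference to \cite[Section 7.7 and Question 15.17]{Jos20}. To our knowledge it was not known whether $\cX_{K,d}$ depends on more than $G_K$. We show that it determines $K$. We work over the ring of integers $\cO$ of an arbitrary finite extension $E/\Qp$.

\begin{theorem}[Theorem \ref{formalthm}, Theorem \ref{analyticthm}]
\label{introtorelli}
Let $K$ and $L$ be finite extensions of $\Qp$ and let $d,d' \geq 2$. The following are equivalent:
\begin{enumerate}
\item $\cX_{K,d}$ and $\cX_{L,d'}$ are isomorphic over $\cO$,
\item $\fX_{K,d}$ and $\fX_{L,d'}$ are isomorphic over $E$,
\item $d=d'$ and the fields $K$ and $L$ are isomorphic.
\end{enumerate}
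\end{theorem}

There is no condition on $p$ or on the ramification. The isomorphisms in (1) and (2) are arbitrary: they need not respect any further structure, or be related to an isomorphism of Galois groups. The condition on the rank is necessary, since the stacks of rank one depend only on the topological group $K^\times$. Applied to the fields \eqref{eq:example}, the theorem gives non-isomorphic Emerton--Gee stacks which have equivalent groupoids of points over all finite rings, and the same versal rings.

Our second result says which isomorphisms of Galois groups respect the stacks.

\begin{theorem}[Theorem \ref{galoisthm}]
\label{introgalois}
An isomorphism of profinite groups $\alpha: G_K \to G_L$ is induced by a field isomorphism $\overline{K} \to \overline{L}$ if and only if, for infinitely many $d$, the map $\rho \mapsto \rho \circ \alpha$ is induced by a morphism $\cX_{L,d} \to \cX_{K,d}$.
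\end{theorem}

Theorem \ref{introtorelli} is analogous to the Torelli theorems for moduli of bundles on a curve, and our strategy is modelled on that setting. Biswas and G\'omez \cite{BiG} recover the Hitchin map from the global functions on a moduli space of Higgs bundles, and Hwang and Ramanan \cite{HR} recover the curve from the Hitchin discriminant. For us the Sen polynomial plays the role of the Hitchin map. Earlier work on global invariants of $\cX_{K,d}$ includes the computation of the functions on many components of the reduced stack \cite{GKKSW,HJKLW,Lee} and of the set of connected components \cite{LSW}.

Let us describe the proof. Sums of characters can be recognised by their automorphisms, so an isomorphism of stacks gives an isomorphism between spaces of $d$-tuples of characters. These spaces are polydiscs, and on their own they only see the degree of $K$. The main point is that the \emph{irregular} tuples, in which two Sen weights at the same embedding coincide, can also be recognised. They are the tuples at which the differentials of the global analytic functions on the stack fail to have maximal rank.

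We prove this using only regular weights. A global function varies analytically along any curve of potentially crystalline representations of fixed type (Proposition \ref{analytic}). By moving along curves which join different sums of characters, we find that the function is unchanged when the weights are permuted at one embedding at a time. The irregular locus is where this symmetry has fixed points. It is cut out by linear forms in logarithms whose coefficients span the conjugates of $K$. We finish by showing that an isomorphism of polydiscs preserves such spans up to a scalar.

The argument takes place on the generic fibre. We do not prove anything about isomorphisms of special fibres, and we do not determine the automorphism groups of the stacks.

\subsubsection*{Outline of paper}
Section \ref{background} collects the results we quote and introduces functions on the stacks. In Section \ref{families} we study these functions along families of regular weight. In Section \ref{irregular} we deduce the characterisation of irregular weights. Section \ref{polydiscs} is independent of the previous sections and contains the result on polydiscs. The main theorems are proved in Section \ref{proofs}.

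\subsection*{Notation}
Let $n=[K:\Qp]$, let $\pi$ be a uniformiser of $K$ and let $\Sigma$ be the set of embeddings $K \to \Qpb$. We normalise the valuation $v$ on $\Qpb$ by $v(\tau(\pi))=1$ for $\tau \in \Sigma$. Write $\varpi$ for a uniformiser of $\cO$ and $\F$ for its residue field. Morphisms of stacks extend to larger coefficient fields, so we enlarge $E \subset \Qpb$ freely. In particular we assume that it contains all conjugates of $K$ and $L$. Points of rigid spaces are $\Qpb$-points. An $\cO$-algebra is \emph{admissible} if it is $p$-adically complete, flat and topologically of finite type.

Let $\cW$ be the rigid space of continuous characters of $\cO_K^\times$. It is a disjoint union of open polydiscs indexed by the characters of the group $\mu(K)$ of roots of unity, and we write $\cW^0$ for the identity component. Evaluating at $\pi$, we identify the space of continuous characters of $K^\times$ with $\widehat{\cT}=\cW \times \Gm$. The unitary characters form the open subspace $\cT=\cW \times \{v(z)=0\}$. We identify its points with characters of $G_K$ by class field theory, sending uniformisers to geometric Frobenius elements.

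The weights $w_\tau(\delta)$ of a character $\delta$ are defined by
\begin{equation}
\label{eq:weights}
\log \delta(\exp a)=\sum_{\tau \in \Sigma} w_\tau(\delta)\,\tau(a) \qquad \text{for small } a \in K.
\end{equation}
These are its Sen weights, with the convention that the cyclotomic character has weight $1$. The map $w=(w_\tau)_\tau:\cW \to \mathbb{A}^{\Sigma}$ is \'etale.

We write $\ur(z)$ for the unramified character with $\pi \mapsto z$. For $k \in \Z^\Sigma$ we write $x^k$ for the character $a \mapsto \prod_\tau \tau(a)^{k_\tau}$, and $\chi^k$ for the character which agrees with $x^k$ on $\cO_K^\times$ and is trivial on $\pi$. The letter $\epsilon$ always denotes a finite order character with $\epsilon(\pi)=1$. A tuple $k=(k_1,\dots,k_d) \in (\Z^\Sigma)^d$ is \emph{regular} if for each $\tau$ the $k_{\tau,i}$ are distinct, and \emph{dominant} if $k_{\tau,1}>\dots>k_{\tau,d}$ for each $\tau$.

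\section{Moduli of $(\varphi,\Gamma)$-modules}
\label{background}

In this section we recall what we need about the two stacks. The field $K$ is fixed until Section \ref{proofs}, and we drop it from the notation.

\subsection{Background on the stacks}

If $A$ is an $\cO$-algebra which is finite as an $\cO$-module, then $\cX_d(A)$ is the groupoid of continuous representations of $G_K$ on projective $A$-modules of rank $d$. If $A$ is admissible, then a continuous representation $G_K \to \GL_d(A)$ gives an object of $\cX_d(A)$, and a continuous character $K^\times \to A^\times$ gives an object of $\cX_1(A)$. These constructions commute with base change; see \cite[Sections 3.6, 6.7 and 7.2]{EG}. A general $M \in \cX_d(A)$ does not come from a Galois representation, but its fibre at each point of $\Sp A[1/p]$ does.

\begin{theorem}[Emerton--Gee]
\label{EGthm}
Fix a Hodge type and an inertial type. There are an admissible algebra $A$ and an object $M \in \cX_d(A)$ such that every potentially crystalline representation of these types is the fibre of $M$ at a point of $\Sp A[1/p]$.
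\end{theorem}
\begin{proof}
By \cite[Theorem 4.8.12]{EG}, the lattices in these representations are the points over rings of integers of a closed substack of $\cX_d$. This substack is a $p$-adic formal algebraic stack, flat and of finite type over $\cO$. Choose a smooth surjection onto it from some $\Spf A$ with $A$ admissible. A point over a ring of integers lifts to $\Spf A$ after a finite extension.
\end{proof}

For an affinoid $E$-algebra $B$, the objects of $\fX_d(B)$ are the $(\varphi,\Gamma)$-modules of rank $d$ over the Robba ring $\cR_B$. We use the following results about them.

\begin{theorem}
\label{quoted}
Let $A$ be admissible, let $B$ be affinoid and let $D \in \fX_d(B)$.
\begin{enumerate}
\item \textup{(Porat \cite{Por})} There is a functor $\Drig:\cX_d(A) \to \fX_d(A[1/p])$ which commutes with base change and is the usual functor when $A$ is a ring of integers.
\item \textup{(Kedlaya--Liu \cite[Theorem 0.2]{KL})} If the fibre of $D$ at a point comes from a Galois representation, then $D$ comes from a family of Galois representations on an affinoid neighbourhood of that point.
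\item \textup{(Kedlaya--Pottharst--Xiao \cite[Section 4.4]{KPX})} The cohomology $H^*(D)$ is computed by a perfect complex of $B$-modules, whose formation commutes with derived base change.
\item \textup{(\cite[Theorem 6.2.14]{KPX})} If $d=1$, there is a unique character $\delta:K^\times \to B^\times$ such that $D$ is the twist of the module $\cR_B(\delta)$ by a line bundle on $\Sp B$.
\end{enumerate}
\end{theorem}

We also use two facts from rigid geometry. The image of a flat morphism of affinoids is a finite union of affinoid subdomains \cite[Corollary 5.11]{BL}. Analytic functions satisfy descent along faithfully flat quasi-compact morphisms \cite[Theorem 3.1]{BG}.

\subsection{Functions on the stacks}

\begin{definition}
A \emph{function on $\cX_d$} is a rule $F$ which assigns an element $F(M) \in A[1/p]$ to each admissible $A$ and each $M \in \cX_d(A)$, compatibly with isomorphisms and base change. A \emph{function on $\fX_d$} similarly assigns an element of $B$ to each affinoid $B$ and each $D \in \fX_d(B)$.
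\end{definition}

So a function on $\cX_d$ means an analytic function on its rigid generic fibre, and it need not be bounded. A function on $\fX_d$ gives one on $\cX_d$ by composing with $\Drig$.

\begin{example}
\label{senexample}
The Sen polynomial of $D \in \fX_d(B)$ lies in $(K \otimes_{\Qp} B)[X]$ and commutes with base change \cite[Definition 6.2.11]{KPX}. So the coefficients of its components $\Sen_\tau(D) \in B[X]$ are functions. By Theorem \ref{quoted}(4) the determinant of $D$ gives a character of $K^\times$, and the value of this character at $\pi$ is another function.
\end{example}

\begin{lemma}
\label{sslemma}
Let $F$ be a function on $\cX_d$ and let $T$ be a stable lattice in a representation $V$ of $G_K$. Then $F(T)$ depends only on the semisimplification $V^{\mathrm{ss}}$.
\end{lemma}
\begin{proof}
We may assume that everything is defined over $E$. Up to scaling, any two stable lattices are joined by a chain in which consecutive terms satisfy $\varpi T \subset T' \subset T$. In suitable bases, $G_K$ acts on such $T$ and $T'$ by block matrices
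$\begin{psmallmatrix} a & b \\ \varpi c & e \end{psmallmatrix}$ and
$\begin{psmallmatrix} a & \varpi b \\ c & e \end{psmallmatrix}$.
The matrices $\begin{psmallmatrix} a & Xb \\ Yc & e \end{psmallmatrix}$ define a representation over $\cO\langle X,Y\rangle/(XY-\varpi)$. Applying $F$ gives an analytic function on a closed annulus. It takes the value $F(T)$ whenever $X \in \cO^\times$, so it is constant. Setting $Y=1$ gives $F(T')=F(T)$.

The same argument applied to $\begin{psmallmatrix} a & Xb \\ 0 & e \end{psmallmatrix}$ over $\cO\langle X\rangle$ shows that $F$ has the same value on an extension as on the split extension.
\end{proof}

From now on we write $F(V)$ for this value. Applying $F$ to the universal sum of characters over affinoid subdomains of $\cT^d$, we obtain an analytic function $\Fsp$ on $\cT^d$ with
\[
\Fsp(\delta_1,\dots,\delta_d)=F(\delta_1 \oplus \dots \oplus \delta_d).
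\]
It is symmetric in the $\delta_i$. If $F$ is a function on $\fX_d$, then $\Fsp$ is defined on all of $\widehat{\cT}^d$. We will check identities between such functions on the following set.

\begin{lemma}
\label{dense}
Let $Z \subset \cT^d$ be the set of tuples $\delta_i=\chi^{k_i}\ur(z_i)$ such that $k$ is regular and the numbers $(\delta_i x^{-k_i})(\pi)$ are pairwise distinct. An analytic function on $\cT^d$ which vanishes on $Z$ is zero.
\end{lemma}
\begin{proof}
By continuity, such a function vanishes at $(\chi^{k_i}\ur(z_i))_i$ for all units $z_i$ and all regular $k$. Since $\chi^{N!\,l} \to 1$ as $N \to \infty$ for each $l \in \Z^\Sigma$, it does so for all $k$. Every $\tau$ is faithful on the cyclic group $\mu(K)$, so the $\chi^l$ meet every component of $\cW$. The weights are coordinates on a small polydisc around $\chi^l$. For $N$ sufficiently divisible, this polydisc contains the characters $\chi^{l'}$ with $l' \in l+N\Z^\Sigma$, and a convergent power series vanishing on $l+N\Z^\Sigma$ is zero. We apply this in each of the $d$ factors.
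\end{proof}

\section{Functions along families of regular weight}
\label{families}

In this section we fix a function $F$ on $\cX_d$. Our aim is to express its values at crystabelline representations of regular weight in terms of $\Fsp$.

\subsection{An analyticity result}

The families we need are easy to write down over the Robba ring, but they are not given as objects of $\cX_d$. The next result allows us to evaluate $F$ on them nevertheless.

\begin{proposition}
\label{analytic}
Let $C$ be a smooth connected affinoid curve and let $D \in \fX_d(C)$. Suppose that for each $c \in C$ we have $D_c \cong \Drig(V_c)$, where $V_c$ is potentially crystalline with Hodge type and inertial type independent of $c$. Then $f(c)=F(V_c)$ is an analytic function on $C$.
\end{proposition}
\begin{proof}
\emph{Step 1: $f$ is analytic near each point.} Let $c \in C$, which we may assume to be $E$-rational. By Theorem \ref{quoted}(2), on a small closed disc around $c$ the module $D$ comes from a representation $G_K \to \GL_d(E\langle z\rangle)$. We choose the basis so that the fibre at $z=0$ is integral. The matrix entries are bounded since $G_K$ is compact, so after shrinking the disc they lie in $\cO\langle z\rangle$. Applying $F$ to this lattice proves the claim. In particular $f$ is continuous.

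\emph{Step 2: a correspondence.} Take $A$ and $M$ as in Theorem \ref{EGthm}. Put $U=\Sp A[1/p]$ and $D'=\Drig(M)$, and write $V'_u$ for the fibre of $M$ at $u \in U$. The set
\[
Y^0=\{(u,c) \in U \times C \mid V'_u \cong V_c\}
\]
surjects onto $C$. We claim that it is Zariski constructible. It suffices to show that every irreducible closed subspace $\Sp B \subset U \times C$, with $B$ a domain, has a dense Zariski open subset in which $Y^0$ is open.

Over $B$ put $N=(D')^\vee \otimes D$ and $N'=(\det D')^\vee \otimes \det D$. By Theorem \ref{quoted}(3), there is a dense Zariski open subset over which all cohomology groups of $N$ and $N'$ are free and commute with passage to fibres. Let $s_1,\dots,s_r$ generate $H^0(N)$. A morphism $D'_u \to D_c$ comes from a morphism of Galois representations, so it is an isomorphism if and only if its determinant is non-zero. Hence a point of our open subset lies in $Y^0$ if and only if some coefficient of
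\[
\det(X_1s_1+\dots+X_rs_r) \in H^0(N')[X_1,\dots,X_r]
\]
is non-zero at that point. This is a Zariski open condition, and the claim follows.

\emph{Step 3: descent.} Let $Y$ be the Zariski closure of $Y^0$, with its reduced structure. By Step 2, $Y^0$ contains a dense Zariski open subset of $Y$, so it is dense in $Y$ for the $p$-adic topology. We have $F(M)(u)=f(c)$ on $Y^0$, and hence on $Y$ by continuity.

Let $Y'$ be the reduced union of those irreducible components of $Y$ which do not map to a single closed point of $C$. Then $\cO(Y')$ is torsion-free over the Dedekind domain $\cO(C)$, so $Y' \to C$ is flat. Its image contains all but finitely many points. The image is also a finite union of affinoid subdomains, and so it is closed for the $p$-adic topology. Thus $Y' \to C$ is faithfully flat.

By Step 1, and since $Y'$ is reduced, $F(M)|_{Y'}$ is near each point the pullback of an analytic function on an open subset of $C$. Its two pullbacks to $Y' \times_C Y'$ therefore agree in every local ring, and so they are equal. Hence $F(M)|_{Y'}$ descends to an analytic function on $C$, whose values are those of $f$.
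\end{proof}

\subsection{Crystabelline families}

Let $B$ be an affinoid algebra and let $k$ be dominant. Let $\eta_i=\epsilon_i\ur(b_i)$ for $1 \leq i \leq d$, with $\epsilon_i$ valued in $E^\times$ and $b_i \in B^\times$. Let $\cF=(\cF_\tau)_{\tau \in \Sigma}$ be a collection of full flags of direct summands of $B^d$.

Consider the $(\varphi,G_K)$-module attached to the Weil--Deligne representation $\bigoplus_i \eta_i$. After choosing a basis of the de Rham module of each summand, we can give it the filtration whose $\tau$-component is $\cF_\tau$, with jumps $-k_{\tau,1}<\dots<-k_{\tau,d}$. Berger's construction \cite{Ber} attaches to this filtered module an object
\[
D(\eta,k,\cF) \in \fX_d(B).
\]
It is obtained by modifying $\bigoplus_i \cR_B(\eta_i)$ along the zeros of Fontaine's element $t$, and it commutes with base change. See \cite[Section 2.3]{Hua} or \cite[Section 5.2]{EGH} for the construction in families. In rank one it is $\cR_B(\eta x^k)$. If $B$ is a field, then it comes from a Galois representation if and only if the filtered module is weakly admissible. That representation is then potentially crystalline, with Sen weights $k$ and Weil--Deligne representation $\bigoplus_i\eta_i$.

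\begin{definition}
A representation $V$ is \emph{good of type $(\eta,k)$} if it is potentially crystalline, its Sen weights form the dominant tuple $k$, and its Weil--Deligne representation is the sum of the pairwise distinct characters $\eta_1,\dots,\eta_d$. We say $\cF$ is \emph{generic} if every step of every $\cF_\tau$ is transverse to all coordinate subspaces.
\end{definition}

If $V$ is good then $\Drig(V) \cong D(\eta,k,\cF)$ for some $\cF$. It will be important that the $\eta_i$ may be listed in any order. Put $h_i=\sum_\tau k_{\tau,i}$, and let $\Pi \subset \Q^d$ be the convex set defined by
\[
\sum_{i \in I} a_i \leq h_1+\dots+h_{|I|} \qquad \text{for all } I \subset \{1,\dots,d\},
\]
with equality when $|I|=d$. It contains $h=(h_1,\dots,h_d)$.

\begin{lemma}
\label{polytope}
Suppose that $B$ is a field and that the $\eta_i$ are pairwise distinct. Put $a_i=-v(\eta_i(\pi))$ and $D=D(\eta,k,\cF)$.
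\begin{enumerate}
\item If $D$ comes from a Galois representation, then $a \in \Pi$.
\item If $\cF$ is generic and $a \in \Pi$, then $D$ comes from a Galois representation $V$.
\item If $\cF$ is generic and $a=h$, then $V^{\mathrm{ss}} \cong \bigoplus_i \eta_i x^{k_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the $\eta_i$ are distinct, the subobjects of the filtered module are the coordinate subspaces. At each $\tau$, the subspace indexed by $I$ inherits $|I|$ of the jumps. It inherits the smallest ones, $-k_{\tau,1},\dots,-k_{\tau,|I|}$, if $\cF$ is generic. Weak admissibility says that $-\sum_{i \in I}a_i$ is at least the sum of the inherited jumps over all $\tau$, with equality when $|I|=d$. This gives (1) and (2). In (3) we have equality for each $I=\{1,\dots,j\}$. So $V$ has a full flag of subrepresentations, with graded pieces $\eta_ix^{k_i}$.
\end{proof}

\subsection{Comparison with sums of characters}

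We first use an annulus whose two ends consist of reducible representations, and we let its width tend to infinity.

\begin{proposition}
\label{unramified}
If $z_1,\dots,z_d$ are units with product $1$, then for all $\delta \in \cT^d$ we have
\[
\Fsp(\delta_1\ur(z_1),\dots,\delta_d\ur(z_d))=\Fsp(\delta_1,\dots,\delta_d).
\]
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $(z_1,\dots,z_d)=(z,z^{-1},1,\dots,1)$. For fixed $\delta_3,\dots,\delta_d$, the rule $M \mapsto F(M \oplus \delta_3 \oplus \dots \oplus \delta_d)$ is a function on $\cX_2$. So we may assume that $d=2$. Write
\[
\Fsp(\delta_1\ur(z),\delta_2\ur(z^{-1}))=\sum_{m \in \Z} c_m(\delta_1,\delta_2)z^m,
\]
where the $c_m$ are analytic on $\cT^2$. Since $c_m(\delta_1,\delta_2)=c_{-m}(\delta_2,\delta_1)$, it is enough to prove that $c_m=0$ for $m<0$.

Fix $\epsilon \neq 1$, units $y_1,y_2$ and a generic $\cF$. For dominant $k$ put
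\begin{gather*}
\delta_1=\epsilon\chi^{k_1}\ur(y_1), \qquad \delta_2=\chi^{k_2}\ur(y_2),\\
\eta_1(z)=\delta_1x^{-k_1}\ur(z), \qquad \eta_2(z)=\delta_2x^{-k_2}\ur(z^{-1}).
\end{gather*}
The characters $\eta_1(z)$ and $\eta_2(z)$ are distinct for every $z$, because $\epsilon \neq 1$. Consider $D(\eta(z),k,\cF)$ over the annulus $0 \leq v(z) \leq h_1-h_2$. Here $a=(h_1-v(z),h_2+v(z))$ lies in $\Pi$, so by Lemma \ref{polytope} every fibre comes from a representation $V_z$. By Proposition \ref{analytic}, $f(z)=F(V_z)$ is analytic on the annulus.

If $v(z)=0$ then $V_z^{\mathrm{ss}} \cong \delta_1\ur(z) \oplus \delta_2\ur(z^{-1})$, by Lemma \ref{polytope}(3). So by Lemma \ref{sslemma} the Laurent expansion of $f$ is $\sum_m c_m(\delta_1,\delta_2)z^m$. If $v(z)=h_1-h_2$, we apply Lemma \ref{polytope}(3) with $\eta_1$ and $\eta_2$ interchanged. This gives
\[
V_z^{\mathrm{ss}} \cong \chi^{k_1}\ur(y_1') \oplus \epsilon\chi^{k_2}\ur(y_2')
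\]
for some units $y_1',y_2'$. The characters $\chi^{k_1}$ and $\epsilon\chi^{k_2}$ are $E$-points of $\cW$, and all $E$-points of $\cW$ lie in one affinoid subdomain. So there is a constant $b$, independent of $k$, such that $v(f(z)) \geq -b$ whenever $v(z)=h_1-h_2$. It follows that
\begin{equation}
\label{eq:estimate}
v(c_m(\delta_1,\delta_2)) \geq |m|(h_1-h_2)-b \qquad \text{for } m<0.
\end{equation}

Now let $k$ be arbitrary, and replace $k_1$ by $k_1+N!\,(1,\dots,1)$. For large $N$ the new tuple is dominant. As $N \to \infty$ the new characters converge to the original ones, while $h_1-h_2 \to \infty$. So \eqref{eq:estimate} gives $c_m(\epsilon\chi^{k_1}\ur(y_1),\chi^{k_2}\ur(y_2))=0$ for all $k$, $y_1$ and $y_2$. By Lemma \ref{dense}, applied to the translate of $c_m$ by $(\epsilon,1)$, we conclude that $c_m=0$.
\end{proof}

\begin{proposition}
\label{goodvalue}
Let $V$ be good of type $(\eta,k)$. Let $\delta \in \cT^d$ be such that $\prod_i\delta_i=\det V$ and such that $\delta_i$ agrees with $\eta_ix^{k_i}$ on $\cO_K^\times$ for each $i$. Then $F(V)=\Fsp(\delta)$.

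In particular, for good $V$ the value $F(V)$ depends only on $k$, on $\det V$ and on the multiset of the characters $\eta_i|_{\cO_K^\times}$.
\end{proposition}
\begin{proof}
Such a $\delta$ exists because $\det V=\prod_i\eta_ix^{k_i}$. By Proposition \ref{unramified} the value $\gamma=\Fsp(\delta)$ does not depend on its choice. Write $\Drig(V)=D(\eta,k,\cF)$. By Lemma \ref{polytope}(1) we have $a \in \Pi$.

Suppose first that $\cF$ is generic. Choose $s \in \Q_{>0}$ and integers $m_i$ with $a_i-h_i=sm_i$, so that $\sum_i m_i=0$. Put $\eta_i(z)=\eta_i\ur(z^{m_i})$. These characters are pairwise distinct at $z=1$, and hence for all but finitely many $z$. Let $C$ be obtained from the annulus $0 \leq v(z) \leq s$ by removing small open discs around the exceptional points. Then $C$ is a smooth connected affinoid curve which contains $1$ and contains infinitely many points with $v(z)=s$.

For $z \in C$ the vector $(-v(\eta_i(z)(\pi)))_i$ lies on the segment from $a$ to $h$, which is contained in $\Pi$. So $D(\eta(z),k,\cF)$ comes from a representation $V_z$, and $\det V_z=\det V$. By Proposition \ref{analytic} the function $F(V_z)$ is analytic on $C$. By Lemma \ref{polytope}(3) and Lemma \ref{sslemma} it equals $\gamma$ when $v(z)=s$. Hence it is constant, and $F(V)=F(V_1)=\gamma$.

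In general, the generic flags form a dense Zariski open subset of a product of flag varieties. So there is a family of flags over a closed disc which equals $\cF$ at the centre and is generic elsewhere. Since $a \in \Pi$, Proposition \ref{analytic} applies to this family, with $\eta$ constant. The result follows from the generic case by continuity.

The last assertion holds because the order of the $\eta_i$ is arbitrary.
\end{proof}

\section{Detecting irregular weights}
\label{irregular}

In this section we assume $d \geq 2$ and pass from regular weights to irregular ones. We call $\delta \in \widehat{\cT}^d$ \emph{irregular} if $w_\tau(\delta_i)=w_\tau(\delta_j)$ for some $\tau$ and some $i \neq j$.

\subsection{The symmetry of the weights}

The forms $dw_\tau(\delta_i)$ and $d\delta_i(\pi)/\delta_i(\pi)$ are a basis of the invariant differentials on $\widehat{\cT}^d$. We write $\partial_{\tau,i}$ and $\partial_i$ for the dual vector fields.

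\begin{theorem}
\label{symmetry}
Let $F$ be a function on $\cX_d$ and let $\delta \in \cT^d$, or let $F$ be a function on $\fX_d$ and let $\delta \in \widehat{\cT}^d$. Then
\begin{enumerate}
\item $\partial_i\Fsp(\delta)=\partial_j\Fsp(\delta)$ for all $i$ and $j$,
\item $\partial_{\tau,i}\Fsp(\delta)=\partial_{\tau,j}\Fsp(\delta)$ if $w_\tau(\delta_i)=w_\tau(\delta_j)$.
\end{enumerate}
\end{theorem}
\begin{proof}
An analytic function on $\Gm^d$ which vanishes at all tuples of units is zero. Applying this above each point of $\cW^d$ reduces the case of $\fX_d$ to that of $\cX_d$. In that case (1) follows from Proposition \ref{unramified}, and it remains to prove (2).

Let $\delta$ lie in the set $Z$ of Lemma \ref{dense}. For any $\epsilon$, the representations
\[
\epsilon\delta_1 \oplus \delta_2 \oplus \dots \oplus \delta_d \quad \text{and} \quad \delta_1 \oplus \epsilon\delta_2 \oplus \dots \oplus \delta_d
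\]
are good, with the same weights, determinant and inertial type. By Proposition \ref{goodvalue}, $F$ takes the same value on both. By Lemma \ref{dense} this remains true for all $\delta \in \cT^d$. Together with Proposition \ref{unramified}, this shows that $\Fsp$ is invariant under translation by any tuple of locally constant unitary characters with product $1$.

Now put
\[
\cB=\Big\{(\psi,(w_{\tau,i})) \in \cT \times (\mathbb{A}^{\Sigma})^d \ \Big|\ \sum_i w_{\tau,i}=w_\tau(\psi) \text{ for all } \tau\Big\},
\]
and define $q:\cT^d \to \cB$ by $q(\delta)=(\prod_i\delta_i,(w_\tau(\delta_i)))$. A character with all weights zero is locally constant, so $\Fsp$ is constant on the fibres of $q$.

We can identify $q$ with $\mathrm{id} \times w^{d-1}:\cT \times \cT^{d-1} \to \cT \times (\mathbb{A}^\Sigma)^{d-1}$, which is smooth. Up to a linear change of coordinates, $w|_{\cW^0}$ is the logarithm in each of $n$ variables. So every affinoid subdomain of $\cB$ lies in the image of a quasi-compact open subspace of $\cT^d$. As $\cT^d \times_{\cB} \cT^d$ is reduced, flat descent gives $\Fsp=g \circ q$ for an analytic function $g$ on $\cB$.

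The group $\prod_{\tau \in \Sigma} S_d$ acts on $\cB$ by permuting the $w_{\tau,i}$ separately for each $\tau$. We claim that $g$ is invariant. Let $s$ be an element of this group and let $\delta \in Z$ have weights $k$. Since $d \geq 2$, we can choose $\delta' \in Z$ with weights $s(k)$ and with $\prod_i\delta_i'=\prod_i\delta_i$. Then $q(\delta')=s(q(\delta))$. The representations $\bigoplus_i\delta_i$ and $\bigoplus_i\delta_i'$ are good and crystalline, with the same determinant and the same set of weights at each $\tau$. So $g(s(q(\delta)))=g(q(\delta))$ by Proposition \ref{goodvalue}. The claim follows from Lemma \ref{dense}.

Finally, suppose that $w_\tau(\delta_i)=w_\tau(\delta_j)$. The transposition of $i$ and $j$ at $\tau$ fixes $q(\delta)$, and it negates the tangent vector $q_*(\partial_{\tau,i}-\partial_{\tau,j})$. So $dg$ kills this vector, which proves (2).
\end{proof}

\subsection{Consequences}

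Fix one of the two stacks, and let $\delta$ be a point of $\cT^d$ or $\widehat{\cT}^d$ accordingly. We write $r(\delta)$ for the dimension of the span of the differentials $d\Fsp$ at $\delta$, as $F$ runs through all functions on the stack.

\begin{corollary}
\label{rankcor}
We have $r(\delta) \leq nd$ if $\delta$ is irregular, and $r(\delta)=nd+1$ otherwise.
\end{corollary}
\begin{proof}
The cotangent space has dimension $nd+d$. Theorem \ref{symmetry}(1) imposes $d-1$ independent linear conditions, and if $\delta$ is irregular then Theorem \ref{symmetry}(2) imposes at least one more. On the other hand, the functions of Example \ref{senexample} restrict to $\prod_i\delta_i(\pi)$ and, up to sign, to the elementary symmetric polynomials in $w_\tau(\delta_1),\dots,w_\tau(\delta_d)$ for each $\tau$. The Jacobian of these polynomials is a Vandermonde determinant. So these $nd+1$ functions have independent differentials when $\delta$ is not irregular.
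\end{proof}

The next result is only needed for Theorem \ref{introgalois}.

\begin{proposition}
\label{injective}
If $F$ is a function on $\cX_d$ with $\Fsp=0$, then $F(V)=0$ for every representation $V$ of dimension $d$.
\end{proposition}
\begin{proof}
Let $X$ be the rigid generic fibre of the framed deformation ring of a mod $p$ representation. Applying $F$ to the universal lift over affinoid subdomains gives an analytic function on $X$. By Proposition \ref{goodvalue}, it vanishes at the crystalline points of regular weight with distinct Frobenius eigenvalues.

Every crystalline point of regular weight is a limit of such points. Indeed, by \cite{Kis} the crystalline points of a given weight form a smooth closed subspace of $X$, on which the discriminant of Frobenius is analytic. Any filtered $\varphi$-module can be deformed over $E[[Y]]$, keeping the filtration, so that this discriminant becomes non-zero. If the original module is weakly admissible, then so are the reductions modulo powers of $Y$, being successive extensions of it. So the discriminant does not vanish identically near any point.

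Hence our function vanishes at all crystalline points of regular weight. By the theorem of B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP}, these points are Zariski dense in the rigid space $X$, for every $K$ and every residual representation.
\end{proof}

\section{Logarithms on polydiscs}
\label{polydiscs}

In this section we show that the irregular locus remembers the field. Let $N$ be a finite free $\Zp$-module and let $P_N$ be the open polydisc of its characters. The functions on $P_N$ bounded by $1$ form the ring $\Lambda=\cO[[N]]=\cO[[X_1,\dots,X_r]]$, where the $X_i$ vanish at the trivial character. Each $\nu \in N$ gives a unit $[\nu] \in \Lambda$.

For $\lambda=\sum_j a_j \otimes \nu_j \in E \otimes_{\Zp} N$ we put
\[
\log_\lambda=\sum_j a_j\log[\nu_j].
\]
This is an analytic function on $P_N$. We write $S(\lambda)$ for the smallest $\Qp$-subspace of $E$ with $\lambda \in S(\lambda) \otimes N$. If the $\nu_j$ are linearly independent, then $S(\lambda)$ is the span of the $a_j$.

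\begin{example}
\label{spanexample}
Let $N_0$ be the torsion-free quotient of the pro-$p$ completion of $\cO_K^\times$ or of $K^\times$, and let $N=N_0^d$. Choose a $\Qp$-basis $e_1,\dots,e_n$ of $K$ consisting of small elements, and let $e_1^*,\dots,e_n^*$ be the dual basis for the trace form. Then \eqref{eq:weights} gives
\[
w_\tau(\delta)=\sum_m \tau(e_m^*)\log\delta(\exp e_m).
\]
So for $i<j$ the function $w_\tau(\delta_i)-w_\tau(\delta_j)$ on $P_N$ has the form $\log_\lambda$, with
\[
S(\lambda)=\tau(K).
\]
The elements $\lambda$ attached to different triples $(\tau,i,j)$ are not proportional, and the irregular locus is the union of the zero sets of these functions.
\end{example}

\subsection{Auxiliary results}

Put $U=1+(X_1,\dots,X_r)\Lambda$, and let $\overline{U}$ be its image in $\F[[X_1,\dots,X_r]]$. The group $\overline{U}$ is a $\Zp$-module, and $\nu \mapsto [\nu]$ embeds $N$ in it.

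\begin{lemma}
\label{artinhasse}
Let $u_j \in U$ and $a_j \in E$ be finitely many elements. If $\sum_j a_j\log u_j$ has bounded coefficients, then $\sum_j a_j \otimes \overline{u}_j=0$ in $E \otimes_{\Zp} \overline{U}$.
\end{lemma}
\begin{proof}
Let $W=W(\F) \subset \cO$, with Frobenius $\sigma$. For $b \in W$ consider the Artin--Hasse series
\[
\mathrm{AH}(b,Y)=\exp\Big(\sum_{i \geq 0}\sigma^i(b)Y^{p^i}/p^i\Big) \in 1+YW[[Y]].
\]
Let $m$ run through the multi-indices which are not divisible by $p$. The map sending $(b_m)_m$ to the reduction of $\prod_m\mathrm{AH}(b_m,X^m)$ is an isomorphism of $\Zp$-modules $\prod_m W \to \overline{U}$. This follows by successive approximation, because $\mathrm{AH}(p^ib,Y)$ is congruent modulo $p$ to $1+b^{p^i}Y^{p^i}$ plus terms of higher degree.

We can therefore write $u_j=u_j^0\prod_m\mathrm{AH}(b_{j,m},X^m)$ with $u_j^0 \in 1+\varpi\Lambda$. The series $\log u_j^0$ has bounded coefficients. Looking at the coefficient of $X^{p^im}$, we see that
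\[
p^{-i}\sum_j a_j\sigma^i(b_{j,m})
\]
is bounded as $i \to \infty$. The sum is periodic in $i$, so it vanishes for all $i$. Since the maps $a \otimes b \mapsto a\sigma^i(b)$ are jointly injective on $E \otimes_{\Zp} W$, we get $\sum_j a_j \otimes b_{j,m}=0$ for every $m$.
\end{proof}

Let $Q$ be the fraction field of $\Lambda$. The following is a case of the Kolchin--Ostrowski theorem \cite{Kol}, and we include the short proof.

\begin{lemma}
\label{kolchin}
Let $y_1,\dots,y_s$ be analytic functions on $P_N$ whose partial derivatives lie in $Q$. If no non-trivial $E$-linear combination of the $y_j$ lies in $Q$, then the $y_j$ are algebraically independent over $Q$.
\end{lemma}
\begin{proof}
Suppose not. Choose a non-zero $R \in Q[Y_1,\dots,Y_s]$ with $R(y)=0$ whose leading monomial in the graded lexicographic order is minimal, and whose leading coefficient is $1$. Let $m \geq 1$ be its degree. For each $\partial=\partial/\partial X_i$, write $R^\partial$ for the result of applying $\partial$ to the coefficients. The polynomial
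\[
R^\partial+\sum_j \partial(y_j)\frac{\partial R}{\partial Y_j}
\]
vanishes at $y$ and involves only smaller monomials, so it is zero.

Its terms of degree $m$ show that the top homogeneous part $R_m$ has coefficients in $E$. Now take the coefficient of a monomial of degree $m-1$ which occurs in some $\partial R_m/\partial Y_j$. This gives $\partial(b+\sum_jc_jy_j)=0$, where $b \in Q$ and $c_j \in E$ are independent of $\partial$ and the $c_j$ are not all zero. So $\sum_jc_jy_j \in Q$, which is a contradiction.
\end{proof}

\subsection{Isomorphisms of polydiscs}

\begin{proposition}
\label{rigidity}
Let $\psi:P_N \to P_{N'}$ be an isomorphism of rigid spaces over $E$. Let $I \subset E \otimes N$ and $I' \subset E \otimes N'$ be finite sets, each consisting of non-zero and pairwise non-proportional elements. Suppose that $\psi$ maps the zero set of $\Delta=\prod_{\lambda \in I}\log_\lambda$ onto the zero set of $\Delta'=\prod_{\lambda' \in I'}\log_{\lambda'}$. Then for each $\lambda' \in I'$ there are $\lambda \in I$ and $c \in E^\times$ with
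\[
S(\lambda')=c\,S(\lambda).
\]
\end{proposition}
\begin{proof}
The map $\psi^*$ preserves the functions bounded by $1$, so it identifies $\cO[[N']]$ with $\Lambda$. The logarithm $P_N \to \mathbb{A}^r$ is \'etale, so $\Delta$ cuts out a reduced divisor, and likewise for $\Delta'$. Hence
\begin{equation}
\label{eq:unit}
\psi^*\Delta'=u\Delta
\end{equation}
for a nowhere vanishing function $u$. Such a function on an open polydisc has constant absolute value, so $u \in Q$.

We next check that $\log_\lambda \notin Q$ for $\lambda \neq 0$. Suppose that $g\log_\lambda \in \Lambda$ with $0 \neq g \in \Lambda$. The Gauss norms $|\cdot|_\rho$ are multiplicative and non-decreasing in $\rho$, so $|\log_\lambda|_\rho \leq |g|_\rho^{-1}$ stays bounded as $\rho \to 1$. This contradicts Lemma \ref{artinhasse}. Applying the same argument on $P_{N'}$, we get $\psi^*\log_{\lambda'} \notin Q$.

Let $\mathcal{L}$ be the $E$-span of the functions $\log_\lambda$ and $\psi^*\log_{\lambda'}$, for $\lambda \in I$ and $\lambda' \in I'$. These functions are linear combinations of logarithms of units of $\Lambda$, so their derivatives lie in $Q$. Choose $y_1,\dots,y_s \in \mathcal{L}$ lifting a basis of $\mathcal{L}/(\mathcal{L} \cap Q)$. By Lemma \ref{kolchin}, $Q[y_1,\dots,y_s]$ is a polynomial ring.

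In this ring, each of our functions is the sum of an element of $Q$ and a non-zero linear form with coefficients in $E$. In particular it is irreducible. By \eqref{eq:unit} and unique factorisation, for each $\lambda'$ there are $\lambda$ and $c \in Q^\times$ with
\begin{equation}
\label{eq:logs}
\psi^*\log_{\lambda'}=c\log_\lambda.
\end{equation}
Comparing the linear parts shows that $c \in E^\times$.

For $\nu' \in N'$, the function $\psi^*[\nu']$ is the product of an element of $U$ and a constant in $1+\varpi\cO$. Reducing modulo $\varpi$ gives a $\Zp$-linear map $N' \to \overline{U}$. It is injective because $\psi^*$ is an isomorphism modulo $\varpi$. By \eqref{eq:logs} and Lemma \ref{artinhasse}, the elements $\lambda'$ and $c\lambda$ have the same image in $E \otimes_{\Zp} \overline{U}$. Both $N$ and $N'$ inject into $\overline{U}$, so $S(\lambda')$ and $S(c\lambda)$ can be computed from this image. They are therefore equal.
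\end{proof}

\section{Proofs of the main results}
\label{proofs}

We now put the pieces together, and we restore the field to the notation. In Theorem \ref{introtorelli}, condition (3) implies (1) and (2) by transport of structure. We treat the two converses separately. In both we may assume that $d \geq d'$. We fix a prime $\ell \neq p$, assume that $\mu_\ell \subset E$, and put $H=\mu_\ell^d$. This group acts diagonally on any sum of $d$ objects of rank one.

\subsection{The formal case}

\begin{theorem}
\label{formalthm}
Let $d,d' \geq 2$ and let $\Phi:\cX_{K,d} \to \cX_{L,d'}$ be an isomorphism over $\cO$. Then $d=d'$ and $K \cong L$.
\end{theorem}
\begin{proof}
Let $\overline{\rho}$ be the trivial representation of $G_K$ on $\F^d$. The group $H$ acts faithfully on $\overline{\rho}$, and hence on $\Phi(\overline{\rho})$. So the characters of $H$ which occur in $\Phi(\overline{\rho})$ generate the dual group $(\Z/\ell)^d$. As $d' \leq d$, this forces $d'=d$, and $\Phi(\overline{\rho})$ is a sum of $d$ characters of $G_L$ on which $H$ acts through distinct characters.

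Consider deformations of $\overline{\rho}$, together with a lift of its $H$-action, to Artinian local $\cO$-algebras with residue field $\F$. The order of $H$ is prime to $p$, so such a deformation is the sum of its $H$-eigenspaces. The isomorphism classes of these deformations are therefore the $d$-tuples of deformations of the trivial character. The same description holds for $\Phi(\overline{\rho})$ and its $d$ characters, and $\Phi$ identifies the two functors. So it induces an isomorphism between the generic fibres of the rings which represent them.

Let $P_K \subset \cT_K^d$ and $P_L \subset \cT_L^d$ be the open polydiscs of Example \ref{spanexample}, formed from $K^\times$ and $L^\times$. The connected components of the two generic fibres are translates of $P_K$ and $P_L$ by tuples of finite order characters. We obtain an isomorphism $\psi:P_K \to P_L$ and a tuple $\theta$ of finite order such that
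\[
\Phi\Big(\bigoplus_i\delta_i\Big) \cong \bigoplus_i\theta_i\,\psi(\delta)_i \qquad \text{for all } \delta \in P_K.
\]

Composition with $\Phi$ is a bijection between the functions on the two stacks, and $(F \circ \Phi)^{\mathrm{sp}}(\delta)=\Fsp(\theta\psi(\delta))$. So $r(\delta)=r(\theta\psi(\delta))$. By Corollary \ref{rankcor}, on each side the irregular points are exactly those where $r$ is smaller than its maximum. The weights of $\theta$ are zero, so $\psi$ maps the irregular locus of $P_K$ onto that of $P_L$.

Since $d \geq 2$, these loci are non-empty. By Proposition \ref{rigidity} and Example \ref{spanexample}, there are embeddings $\tau:K \to E$ and $\sigma:L \to E$ and an element $c \in E^\times$ with $\sigma(L)=c\,\tau(K)$. As $1 \in \sigma(L)$, we have $c^{-1} \in \tau(K)$. Hence $\sigma(L)=\tau(K)$.
\end{proof}

\subsection{The analytic case}

\begin{theorem}
\label{analyticthm}
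Let $d,d' \geq 2$ and let $\Phi:\fX_{K,d} \to \fX_{L,d'}$ be an isomorphism over $E$. Then $d=d'$ and $K \cong L$.
\end{theorem}
\begin{proof}
Let $Y_K=(\cW_K^0 \times \Gm)^d$ be the identity component of $\widehat{\cT}_K^d$. Apply $\Phi$ to the family $\bigoplus_i\cR(\delta_i)$ over $Y_K$. The result carries an action of $H$ which is faithful on each fibre, and its eigenspaces have constant rank. As before, $d'=d$ and there are $d$ eigenspaces of rank one. By Theorem \ref{quoted}(4) they define a morphism from $Y_K$ to a connected component $\theta Y_L$ of $\widehat{\cT}_L^d$, where $\theta$ has finite order.

This morphism is an isomorphism. To construct its inverse, let $H$ act on the universal sum over $\theta Y_L$ through the $d$ characters just found, apply $\Phi^{-1}$ and take eigenspaces. By Corollary \ref{rankcor}, the resulting isomorphism $Y_K \to Y_L$ matches the irregular loci.

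A bounded analytic function on $\Gm^d$ is constant. So this isomorphism induces an isomorphism of polydiscs $(\cW_K^0)^d \to (\cW_L^0)^d$, which again matches the irregular loci. We conclude from Proposition \ref{rigidity} and Example \ref{spanexample} as in the formal case.
\end{proof}

\subsection{Isomorphisms of Galois groups}

Let $\alpha:G_K \to G_L$ be an isomorphism of profinite groups. We say that $\alpha$ is \emph{algebraic in rank $d$} if, for some $\cO$, there is a morphism $\Phi:\cX_{L,d} \to \cX_{K,d}$ over $\cO$ with $\Phi(\rho) \cong \rho \circ \alpha$ for every representation $\rho$ over the ring of integers of a finite extension of $E$.

\begin{theorem}
\label{galoisthm}
The following are equivalent:
\begin{enumerate}
\item there is a field isomorphism $\iota:\overline{K} \to \overline{L}$ with $\alpha(g)=\iota g\iota^{-1}$ for all $g \in G_K$,
\item $\alpha$ is algebraic in every rank,
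\item $\alpha$ is algebraic in infinitely many ranks.
\end{enumerate}
\end{theorem}

We will show that (3) forces $\alpha$ to preserve Sen weights. The passage from there to a field isomorphism follows the method of \cite{Moc} and \cite{Hos}.

\begin{proof}
We only need to prove that (3) implies (1). By \cite[Section 1]{Moc}, $\alpha$ preserves the inertia subgroups and the cyclotomic characters. So if $K'/K$ and $L'/L$ are finite extensions which correspond under $\alpha$, then class field theory gives an isomorphism $\cO_{K'}^\times \to \cO_{L'}^\times$. Taking logarithms gives a $\Qp$-linear isomorphism $\iota:K' \to L'$.

The reciprocity map is compatible with transfer and with conjugation. So these maps combine to an additive bijection $\iota:\overline{K} \to \overline{L}$ with $\iota g=\alpha(g)\iota$. We must show that $\iota$ is multiplicative. By \eqref{eq:weights}, every character $\chi$ of $G_{L'}$ satisfies
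\begin{equation}
\label{eq:transport}
\sum_{\tau:K' \to \Qpb} w_\tau(\chi \circ \alpha)\,\tau=\sum_{\sigma:L' \to \Qpb} w_\sigma(\chi)\,\sigma \circ \iota.
\end{equation}
In particular $w_\tau(\chi \circ \alpha)=\sum_\sigma m_{\tau\sigma}w_\sigma(\chi)$, for an invertible matrix $(m_{\tau\sigma})$ depending only on $K'$. Note also that every vector occurs as $w(\chi)$ for some $\chi$.

First take $K'=K$. Let $d \geq 2$ be a rank in which $\alpha$ is algebraic, with morphism $\Phi$. The sum of the squares of the roots of $\Sen_\tau$ is a function on $\cX_{K,d}$. Its pullback $F$ under $\Phi$ satisfies $\Fsp(\delta)=\sum_iw_\tau(\delta_i \circ \alpha)^2$. So Theorem \ref{symmetry}(2) gives
\[
m_{\tau\sigma}\sum_{\sigma'}m_{\tau\sigma'}\,w_{\sigma'}(\delta_1/\delta_2)=0 \qquad \text{whenever } w_\sigma(\delta_1/\delta_2)=0.
\]
Hence $m_{\tau\sigma}m_{\tau\sigma'}=0$ for $\sigma \neq \sigma'$, and each row of the matrix has exactly one non-zero entry. Taking $\chi$ to be the cyclotomic character shows that this entry is $1$. So $(m_{\tau\sigma})$ is a permutation matrix.

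Write $\Sen(V)$ for the product of the Sen polynomials of $V$ over all embeddings. The coefficients of $\Sen(\Phi(M))-\Sen(M)$ are functions on $\cX_{L,d}$, and we have just shown that they vanish on sums of characters. By Proposition \ref{injective} we get
\[
\Sen(V \circ \alpha)=\Sen(V)
\]
for every $V$ of dimension $d$. Since $d$ can be taken arbitrarily large, and we can add trivial summands, this holds in every dimension.

Now let $K'$ be arbitrary and take $V=\Ind_{G_{L'}}^{G_L}\chi$. The roots of $\Sen(V)$ are the $w_\sigma(\chi)$, and the roots of $\Sen(V \circ \alpha)$ are the $w_\tau(\chi \circ \alpha)$. So the matrix $(m_{\tau\sigma})$ for $K'$ sends each vector to a rearrangement of itself. A vector space over an infinite field is not a finite union of proper subspaces, so it is a permutation matrix. By \eqref{eq:transport}, each $\sigma \circ \iota$ is then one of the field embeddings $\tau$. Hence $\iota$ is multiplicative on every $K'$, which completes the proof.
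\end{proof}

\end{document}
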